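\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[A short proof of automatic continuity]{A short proof of automatic continuity for groups with artinian torsion subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Keppeler, M\"oller and Varghese. Let $G$ be a group whose torsion subgroups are artinian and which contains no copy of $\Q$, of the $p$-adic integers or of a Pr\"ufer group. Then every homomorphism from a locally compact Hausdorff group to $G$ maps some open normal subgroup onto a torsion group. The only structure theorem we quote is that of Gleason and Yamabe, on which the original proof also rests. Two elementary compactness arguments take the place of Iwasawa's decomposition, the divisibility of compact connected groups and the theory of cotorsion groups.

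\bigskip
\noindent{\bf Key words.} \textit{Automatic continuity, locally compact Hausdorff groups, artinian groups, divisible groups}

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 22D05; Secondary: 20K20
\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf LCG}$ be the class of locally compact groups. \emph{Throughout, compact and locally compact groups are Hausdorff, and homomorphisms need not be continuous.} For a discrete group $G$ one writes ${\rm Hom}({\bf LCG},G)={\rm cHom}({\bf LCG},G)$ if all homomorphisms from locally compact groups to $G$ are continuous, and ${\rm Epi}({\bf LCG},G)={\rm cEpi}({\bf LCG},G)$ if all surjective ones are.

Dudley \cite{Dudley} established the first equality for free groups and free abelian groups. Corson and Varghese \cite{CV} showed that it holds exactly for the torsion-free groups containing no copy of $\Q$ or of a group $\Z_p$ of $p$-adic integers. In the presence of torsion one can still ask how far a homomorphism may be from being continuous. Morris and Nickolas \cite{MN} studied this for free products. Kramer and Varghese \cite{KV} treated graph products, as well as groups whose torsion subgroups are finite and whose abelian subgroups are direct sums of cyclic groups. Recently Conner, Corson and Kent \cite{CCK} obtained related results for more general domains, under residual and cardinality assumptions on $G$.

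The subject of this note is the following theorem of Keppeler, M\"oller and Varghese, which is Theorem B of \cite{KMV}.

\begin{theoremA}
Suppose that the discrete group $G$ has the following properties.
\begin{enumerate}
\item[(i)] No subgroup of $G$ is isomorphic to $\Q$ or to $\Z_p$ for a prime $p$.
\item[(ii)] No subgroup of $G$ is isomorphic to a Pr\"ufer group $\Z(p^\infty)$.
\item[(iii)] Every torsion subgroup of $G$ is artinian.
\end{enumerate}
Let $L$ be a locally compact group and $\varphi\colon L\to G$ a homomorphism. Then $\varphi$ is continuous, or $L$ has an open normal subgroup $N$ whose image $\varphi(N)$ is a non-trivial torsion group.

Moreover, ${\rm Epi}({\bf LCG},G)={\rm cEpi}({\bf LCG},G)$ holds under the further assumption that
\begin{enumerate}
\item[(iv)] every normal torsion subgroup of $G$ is trivial.
\end{enumerate}
\end{theoremA}

The only earlier proof known to us is the one in \cite{KMV}, which builds on \cite{KV} and \cite{CV}. It first shows that $\varphi$ is trivial on the identity component $L^\circ$. This uses Iwasawa's decomposition of $L^\circ$ into copies of $\mathbb{R}$ and a compact connected group \cite[Thm.~13]{Iwasawa}, and Mycielski's theorem that compact connected groups are divisible \cite{Mycielski}. Van Dantzig's theorem then provides a compact open subgroup of $L/L^\circ$. Its image is shown to be a torsion group by means of the structure theorems for divisible and for artinian abelian groups, the fact that quotients of compact abelian groups are cotorsion, and the classification of cotorsion-free groups, all quoted from \cite{Fuchs}.

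Our proof quotes one structure theorem, due to Gleason and Yamabe (Theorem~\ref{GY}, whose totally disconnected case is van Dantzig's theorem). This is a deep result, but the earlier proof depends on it as well. Iwasawa proved his decomposition for connected groups that can be approximated by Lie groups, and it is the Gleason--Yamabe theorem that makes it applicable to $L^\circ$. Apart from this theorem we use only the exponential map of a Lie group, Tychonoff's theorem and the Chinese remainder theorem.

\subsection*{Structure of the proof of Theorem A}
The theorem asks only for a torsion image, so we never need to show that $\varphi(L^\circ)$ is trivial, and we do not separate the connected from the totally disconnected case. We take an open subgroup $U\subseteq L$ which is a connected Lie group modulo a compact normal subgroup $K$. The main observation is that a sequence of successive roots in $U/K$ lifts to such a sequence in $U$, because the cosets of $K$ are compact. As $G$ has no non-trivial sequence of this kind, we get $\varphi(U)=\varphi(K)$. A second compactness argument shows that $\varphi(K)$ is a torsion group. Finally, an open subgroup of $U$ with minimal image yields $N$.

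\subsection*{Attribution}
Several ideas come from earlier work. The passage to the closure of a cyclic subgroup and the final minimality argument appear in \cite[Prop.~C, Thm.~D]{KV} and again in \cite{KMV}. Lemma~\ref{roots} is a variant of \cite[Cor.~2.5]{KMV}, where the use of successive roots is credited to the referee. That connected Lie groups are generated by divisible elements is a familiar tool in this subject, see e.g.\ \cite{Kramer}, and our lifting step is an elementary substitute for the classical lifting of one-parameter subgroups \cite{MZ}. The statement of Lemma~\ref{compact} is \cite[Lemma~4.2]{KMV}. We prove it differently, using the $\Z$-adic completion known from the theory of algebraically compact groups \cite[Chap.~6]{Fuchs}, in a situation where it can be computed by hand.

\section{Preliminaries}

\subsection{Locally compact groups}

The following theorem goes back to \cite{Gleason} and \cite{Yamabe}. See \cite{Tao} for this formulation, and also \cite[\S4.6]{MZ}.

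\begin{theorem}[Gleason--Yamabe]\label{GY}
Every locally compact group has an open subgroup $U$ with a compact normal subgroup $K\trianglelefteq U$ such that $U/K$ is a Lie group.
\end{theorem}

The identity component of a Lie group is open. Replacing $U$ by the preimage of this component, we may assume that $U/K$ is connected. Then $U/K$ is generated by the image of its exponential map, since this image is a neighbourhood of the identity.

\subsection{Torsion and divisible groups}

A group is \emph{artinian} if each non-empty set of its subgroups has a minimal member. It is \emph{divisible} if each of its elements has an $n$-th root in the group for all $n\geq1$.

\begin{lemma}\label{roots}
Let $G$ satisfy {\rm(i)} and {\rm(ii)}. If $g_1,g_2,\ldots\in G$ satisfy $g_{n+1}^{\,n+1}=g_n$ for all $n\geq 1$, then $g_1=1$. In particular, every divisible subgroup of $G$ is trivial.
\end{lemma}

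\begin{proof}
The assignment $1/n!\mapsto g_n$ defines a homomorphism $\Q\to G$. By (i) it is not injective, so its image $D$ is a divisible torsion group. If $D$ were non-trivial, it would contain an element of some prime order $p$. Successive $p$-th roots of this element would generate a copy of $\Z(p^\infty)$, contrary to (ii). For the last assertion, note that every element of a divisible subgroup is the first term of such a sequence $(g_n)$.
\end{proof}

\section{Proof of Theorem A}

We begin with the case of a compact domain.

\begin{lemma}\label{compact}
Let $G$ satisfy {\rm(i)} and {\rm(ii)}, and let its abelian torsion subgroups be artinian. Then every homomorphism $\varphi\colon K\to G$ from a compact group has torsion image.
\end{lemma}

\begin{proof}
Let $k\in K$. The group $B=\overline{\langle k\rangle}$ is compact and abelian, and we write $B$ and $\varphi(B)$ additively. Let $T$ be the torsion subgroup of $\varphi(B)$, and let $mT$ be minimal among the subgroups $nT$, $n\geq1$. Then $n(mT)=mT$ for all $n\geq 1$, so $mT=0$ by Lemma~\ref{roots}. Put
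\[
c=mk,\qquad C=mB,\qquad A=\varphi(C)=m\varphi(B).
\]
The group $C$ is compact and $\Z c$ is dense in it. The group $A$ is torsion-free: if $b\in\varphi(B)$ and $mb$ has finite order, then $b\in T$ and so $mb=0$. We will show that $A=0$, which implies that the order of $\varphi(k)$ divides $m$.

For every $n\geq1$ we have
\begin{equation}\label{cover}
C=\bigcup_{i=0}^{n-1}\,(ic+nC),
\end{equation}
because the right-hand side is compact and contains $\Z c$. We claim that the natural map
\[
A\longrightarrow\varprojlim_n A/nA
\]
is an isomorphism, where the positive integers are ordered by divisibility.

If $a$ is in its kernel, write $a=n!\,a_n$ with $a_n\in A$ for each $n$. As $A$ is torsion-free, $(n+1)a_{n+1}=a_n$, and Lemma~\ref{roots} gives $a=a_1=0$. For surjectivity, let $(b_n+nA)_n$ be a compatible family of cosets. The preimage of $b_n+nA$ in $C$ is a non-empty union of some of the sets in \eqref{cover}, hence compact. By compatibility, any finitely many of these preimages intersect. So all of them have a common point $x$, and $\varphi(x)\in b_n+nA$ for all $n$. This proves the claim.

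The Chinese remainder theorem now gives
\[
A\cong\prod_{p\text{ prime}}A_p,\qquad\text{where } A_p=\varprojlim_j A/p^jA .
\]
By \eqref{cover}, each $A/p^jA$ is a cyclic $p$-group generated by the class of $\varphi(c)$. Thus $A_p$ is finite if the orders of these groups are bounded, and $A_p\cong\Z_p$ otherwise. Since $A_p$ embeds in $A\subseteq G$, it is finite by (i). It is also torsion-free, hence trivial. Therefore $A=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
By Theorem~\ref{GY}, choose an open subgroup $U\subseteq L$ and a compact normal subgroup $K\trianglelefteq U$ such that $U/K$ is a connected Lie group. Let $\pi\colon U\to U/K$ be the projection.

\smallskip
\textit{Step 1: $\varphi(U)=\varphi(K)$.}\\
Let $\xi$ be in the Lie algebra of $U/K$. For $n\geq1$ the set $X_n=\pi^{-1}(\exp(\xi/n!))$ is a coset of $K$, hence compact, and $x\mapsto x^{n+1}$ maps $X_{n+1}$ into $X_n$. Each of the equations
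\[
x_{n+1}^{\,n+1}=x_n\qquad(n\geq1)
\]
defines a closed subset of the compact space $\prod_nX_n$. The first $r$ equations can be solved by picking any $x_{r+1}\in X_{r+1}$ and taking powers. So there is a sequence $(x_n)$ solving all of them, and Lemma~\ref{roots} gives $\varphi(x_1)=1$. Thus $\exp(\xi)=\pi(x_1)$ lies in $\pi(U\cap\ker\varphi)$. The elements $\exp(\xi)$ generate $U/K$, so $U=(U\cap\ker\varphi)K$ and $\varphi(U)=\varphi(K)$.

\smallskip
\textit{Step 2: Construction of $N$.}\\
By Step 1 and Lemma~\ref{compact}, $\varphi(U)$ is a torsion group, and it is artinian by (iii). Among the open subgroups of $U$ choose $V$ such that $M=\varphi(V)$ is minimal. For $g\in L$ the subgroup $V\cap gVg^{-1}$ is open, so minimality gives
\[
M=\varphi(V\cap gVg^{-1})\subseteq\varphi(g)M\varphi(g)^{-1}.
\]
The same holds for $g^{-1}$, so $M$ is normal in $\varphi(L)$. Hence $N=\varphi^{-1}(M)$ is normal in $L$. It is open because it contains $V$, and $\varphi(N)=M$ is a torsion group.

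If $M$ is non-trivial, then $N$ is as required. If $M$ is trivial, then $\ker\varphi=N$ is open and $\varphi$ is continuous. Finally, if $\varphi$ is surjective, then $M$ is normal in $G$, so under (iv) it is trivial and $\varphi$ is continuous.
\end{proof}

Only Step 2 uses (iii) for non-abelian subgroups. The argument therefore also recovers the variant \cite[Cor.~4.3]{KMV} for almost connected groups.

\begin{corollary}
Let $G$ be as in Lemma~\ref{compact}, and let $L$ be a locally compact group with $L/L^\circ$ compact. Then every homomorphism $\varphi\colon L\to G$ has torsion image.
\end{corollary}

\begin{proof}
Step 1 and Lemma~\ref{compact} provide an open subgroup $U\subseteq L$ such that $\varphi(U)$ is a torsion group. Being open, $U$ contains $L^\circ$, and it has finite index because $L/L^\circ$ is compact. So every element of $L$ has a positive power in $U$.
\end{proof}

\end{document}
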